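\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Generation of Thompson group $F$ by random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, with probability bounded away from zero, two independent random walks on Thompson group $F$ generate a finite index subgroup and three generate $F$ (under a necessary congruence condition on their length). This answers two questions of Golan Polak, for every finitely supported non-degenerate step distribution. We also determine, in terms of the drift, exactly when the probability of finite index tends to $1$. For simple random walks it stays bounded away from both $0$ and $1$.
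\end{abstract}
\maketitle

\section{Introduction}

By Dixon's theorem \cite{D}, two random elements of a large alternating group almost always generate it. For profinite groups, Kantor and Lubotzky \cite{KL} and Mann \cite{Ma} studied the corresponding question of generation with positive Haar probability. In an infinite discrete group, the usual way to sample elements is to run independent random walks. If the group is nilpotent, whether they generate is decided in the abelianization. In many other groups they generate a free subgroup with probability tending to $1$. This is known for non virtually solvable linear groups \cite{A}, for non-elementary hyperbolic and acylindrically hyperbolic groups \cite{GMO,TT,MS}, and for groups acting proximally on the circle \cite{GV,Ch}.

Thompson group $F$ has no non-abelian free subgroups, and its random subgroups behave differently. Cleary, Elder, Rechnitzer and Taback \cite{CERT} sampled its elements by counting reduced tree-diagrams. Golan Polak \cite{GP} proved that in their models two random elements generate $F$ with positive probability. She observed that this fails for simple random walks, because of the abelianization $\Z^2$, and posed two questions \cite[Problem 2]{GP}. Do two independent simple random walks generate a finite index subgroup of $F$ with positive probability? Does some larger number of walks generate $F$ with positive probability? In this paper we answer both questions and determine when the first probability tends to $1$.

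Throughout, $\mu$ is a finitely supported probability measure on $F$ whose support generates $F$ as a semigroup. Let $g_1,g_2,\dots$ be independent elements with law $\mu^{*n}$ and put $H_{k,n}=\langle g_1,\dots,g_k\rangle$. An event holds with \emph{positive probability} if the lower limit of its probability as $n\to\infty$ is positive, and with \emph{high probability} if the limit is $1$. The \emph{period} $q$ of $\mu$ is the greatest common divisor of the lengths of the products of elements of $\supp\mu$ which equal $1$. For a simple random walk, $q$ is $1$ or $2$.

\begin{theorem}\label{T1}
For every $\mu$ the following assertions hold.
\begin{enumerate}
\item With positive probability, $H_{2,n}$ has finite index in $F$.
\item With positive probability, as $n\to\infty$ through integers coprime to $q$, we have $H_{3,n}=F$.
\end{enumerate}
\end{theorem}

Part (2) is optimal. Two walks generate $F$ with probability tending to $0$ (Lemma \ref{arith}), and if a prime divides both $n$ and $q$ then all the $g_i$ lie in a subgroup of that index. Splitting the generators into pairs or triples shows that for large $k$ the probabilities of the corresponding events for $H_{k,n}$ are exponentially close to $1$.

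To state the second theorem, we view $F$ as a group of homeomorphisms of $\R$ in which each element $f$ is a translation by an integer $\tau_\pm(f)$ near $\pm\infty$. In the action on $[0,1]$, these integers are $\tau_-(f)=\log_2f'(0^+)$ and $\tau_+(f)=-\log_2f'(1^-)$. The \emph{drift} of $\mu$ is $\lambda=(\lambda_-,\lambda_+)$, where $\lambda_\pm=\sum_s\mu(s)\tau_\pm(s)$.

\begin{theorem}\label{T2}
Let $k\ge2$.
\begin{enumerate}
\item If $\lambda\ne0$ and $\lambda_-\lambda_+\ge0$, then $H_{k,n}$ has finite index with high probability. If also $k\ge3$ then, along the integers $n$ coprime to $q$,
$$\Prob(H_{k,n}=F)\longrightarrow\frac1{\zeta(k)\zeta(k-1)}\prod_{p\mid q}\frac1{1-p^{-k}}.$$
\item If $\lambda=0$ or $\lambda_-\lambda_+<0$, then with positive probability $H_{k,n}$ is not transitive on the dyadic numbers, and so has infinite index.
\end{enumerate}
\end{theorem}

Part (1) is a form of Dixon's theorem for $F$: with high probability, two random elements generate a subgroup containing the simple group $[F,F]$. A simple random walk has zero drift, so for it finite index and infinite index both have positive probability. An arbitrarily small bias in favour of the standard generator $x_0$ over $x_0^{-1}$ makes the second probability tend to $0$.

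The lower bounds rest on Golan Polak's criterion \cite{G} for a subgroup to contain $[F,F]$. As in \cite{GP}, we force it by prescribing a bounded part of the generators. Here this is done by placing a fixed word at a time when the image of the walk in $\Z$ is extremal. Inserting words at bounded cost is a device familiar from Kesten's pattern theorem \cite{Ke}. The hardest case is Theorem \ref{T2}(2) with zero drift. There we show that the forest diagrams of the generators, in the sense of Belk and Brown \cite{BB}, satisfy a small cancellation condition outside a bounded part, which can be repaired. The first estimate of that proof is a quantitative form of the transience on dyadic numbers proved by Kaimanovich \cite{Ka}; see also Mishchenko \cite{Mi}.

\section{Preliminaries on Thompson group $F$}

\subsection{$F$ as a group of homeomorphisms of the line}

We take $F$ to be the group of increasing piecewise linear homeomorphisms of $\R$ with finitely many breakpoints, all dyadic, whose slopes are powers of $2$ and which are integer translations near $\pm\infty$. This action is conjugate to the one on $(0,1)$ by a piecewise linear map with dyadic breakpoints and slopes powers of $2$ \cite{BB}. Elements act on the right.

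The homomorphism $\tau=(\tau_-,\tau_+)\colon F\to\Z^2$ is onto. Its kernel $F'=[F,F]$ is simple and is transitive on increasing tuples of dyadic numbers of any given length \cite{CFP}. A subgroup $H$ has finite index if and only if $F'\le H$ and $\tau(H)$ has rank $2$.

The letters $c,C$ denote positive constants which may change from line to line. Logarithms are to base $2$.

\subsection{Words}

A \emph{word} is a finite sequence $\omega=s_1\cdots s_n$ of elements of $\supp\mu$. We often identify a word with the element it represents. Put $w_t=s_1\cdots s_t$ and $S^\pm_t=\tau_\pm(w_t)$ for $0\le t\le n$, and
$$a^+(\omega)=\max_t(S^+_n-S^+_t),\qquad a^-(\omega)=\max_t(S^-_t-S^-_n).$$
Fix an integer $R$ such that each element of $\supp\mu$, and its inverse, is a translation on $(-\infty,-R]$ and on $[R,\infty)$ and moves no point by more than $R$. Put $\Omega=[-R,R)$. Following a point which never enters $\Omega$, we see that
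\begin{equation}\label{zones}
\begin{gathered}
w_n\text{ is a translation on }[R-\textstyle\min_tS_t^+,\infty),\\
w_n^{-1}\text{ is a translation on }[R+a^+,\infty)\text{ and on }(-\infty,-R-a^-].
\end{gathered}
\end{equation}

Word length modulo $q$ defines an epimorphism $\chi\colon F\to\Z/q$, which we also regard as defined on $\Z^2$. Each $f\in F$ is represented by words of every large enough length congruent to $\chi(f)$.

Inverting all steps replaces $\lambda$ by $-\lambda$, and conjugating by $x\mapsto-x$ replaces it by $(-\lambda_+,-\lambda_-)$. Neither operation affects our theorems.

\subsection{The abelianization}

Let $v_i=\tau(g_i)$, and let $d_\pm$ be the greatest common divisor of the $\pm$-coordinates of $v_1$ and $v_2$. The following estimates are of a standard kind; compare \cite{CD}.

\begin{lemma}\label{arith}
The following assertions hold. The first two remain true if a fixed vector is added to $v_2$.
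\begin{enumerate}
\item With high probability, all coordinates of $v_1,v_2$ are non-zero and $|\det(v_1,v_2)|>1$. The numbers $d_\pm$ are bounded in probability.
\item The probability that $v_1,v_2,v_3$ fail to span $\mathbb F_p^2$ for some prime $p>P$ is at most $C/P+o(1)$, where $C$ depends only on $\mu$.
\item The reductions of $v_1$ modulo finitely many primes $p$ are asymptotically independent. They are asymptotically uniform on $\mathbb F_p^2$ if $p\nmid q$, and on the affine line $\chi\equiv n\pmod p$ if $p\mid q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\tau(\supp\mu)$ generates $\Z^2$ as a semigroup, so it has two linearly independent differences $u_1,u_2$. Let $\varphi$ be a homomorphism from $\Z^2$ to an abelian group such that some $\varphi(u_j)$ has order at least $N$. Then
\begin{equation}\label{anti}
\sup_y\Prob(\varphi(v_i)=y)\le 1/N+Cn^{-1/2}.
\end{equation}
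Indeed, condition on the times at which the step projects to one of two points with difference $u_j$, and on all other steps. What remains is a binomial variable which, outside an exponentially unlikely event, has at least $cn$ trials. Its law is unimodal with largest atom $O(n^{-1/2})$.

Applying \eqref{anti} to the coordinates and to $\det(v_1,\cdot)$ proves the first statement of (1). An integer $d\le\sqrt n$ divides $d_\pm$ with probability at most $C/d^2$. A non-zero coordinate of $v_1$ has $n^{o(1)}$ divisors, and each one exceeding $\sqrt n$ divides the same coordinate of $v_2$ with probability $O(n^{-1/2})$. This proves (1).

For $p\le\sqrt n$, a union bound over the $p+1$ lines in $\mathbb F_p^2$ bounds the probability of failure at $p$ by $C/p^2$. With high probability, $\det(v_1,v_2)$ has at most five prime factors $p>\sqrt n$, and none of them divides $d_+$. For each of these, $v_3$ lies in the line spanned by $v_1,v_2$ with probability $O(n^{-1/2})$. This proves (2).

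The differences of $\tau(\supp\mu)$ generate a subgroup of $\ker\chi$. The quotient of $\Z^2$ by this subgroup is generated by the common image of all steps, so its order divides $q$. Hence the subgroup is $\ker\chi$, and (3) follows from equidistribution of random walks on finite abelian groups.
\end{proof}

\subsection{Generating sets of $F$}

We use the following criterion.

\begin{theorem}[{\cite[Theorems 1.1 and 1.3]{G}}]\label{criterion}
A subgroup $H\le F$ contains $F'$ if and only if the following conditions hold.
\begin{enumerate}
\item Every element of $F'$ agrees with an element of $H$ on each piece of some finite subdivision with dyadic endpoints.
\item Some element of $H$ fixes a dyadic point and has slope $1$ on its left and slope $2$ on its right.
\end{enumerate}
\end{theorem}

An \emph{$H$-germ} is the germ of an element of $H$ at a point of $\R$. By compactness, both conditions hold if every $F$-germ is an $H$-germ.

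For an integer $D\ge1$, let $\psi_D\in F'$ be supported in $[0,D+7]$, with graph joining the points
$$(0,0),\quad(2,4),\quad(4,5),\quad(D+5,D+6),\quad(D+7,D+7).$$
Put $I_D=[-D-1,D+7]$. We say that $g$ \emph{copies $\psi_D$ from $J$ to $J'$} if there are integers $i,i'$ such that $i+I_D\subset J$, $i'+I_D\subset J'$ and $(i+x)g=i'+x\psi_D$ for all $x\in I_D$.

\begin{lemma}\label{pattern}
Let $H\le F$ have no global fixed point in $\R$, and let $1\le d\le D$ be integers. Let $J,J'$ be open half-lines, possibly equal. Assume that on each of them some element of $H$ is a non-zero translation, and that $d\in\tau_\pm(H)$ for the corresponding end $\pm\infty$. If some $g\in H$ copies $\psi_D$ from $J$ to $J'$, then $F'\le H$.
\end{lemma}

\begin{proof}
Choose $f\in H$ which translates $J$ properly into itself, and $f_1\in H$ which translates by a given multiple of $d$ near the end of $J$. The elements $f^Nf_1f^{-N}$, for large $N$, show that every germ of this translation with source and target in $J$ is an $H$-germ. The same holds for $J'$.

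Let $\mathcal P$ consist of the germs which become $H$-germs when their source and target are translated into $J$ by elements of $i+d\Z$. The choice of these elements does not matter, so $\mathcal P$ is a groupoid. It contains all germs of translation by $d$. It also contains the germ of $\psi_D$ at each interior point $x$ of $I_D$. To see this, choose $j$ with $x\psi_D+jd\in(-D-1,0)$, where $\psi_D$ is the identity. Then $g$, translation by $jd$ in $J'$, and $g^{-1}$ give
$$i+x\ \mapsto\ i'+x\psi_D\ \mapsto\ i'+x\psi_D+jd\ \mapsto\ i+x\psi_D+jd.$$

Now $\psi_D$ is $x\mapsto x+1$ on an interval longer than $d$, so $\mathcal P$ contains all germs of $x\mapsto x+1$. It is $x\mapsto2x$ on $[0,2]$, so $\mathcal P$ contains all germs of $x\mapsto 2x$. Hence $\mathcal P$ contains all germs of the maps $x\mapsto2^jx+y$ with $y$ dyadic. Together with the germ of $\psi_D$ at $0$, these generate all $F$-germs.

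Thus every $F$-germ with source and target in $J$ is an $H$-germ. Since $H$ has no global fixed point, every orbit meets $J$. So every $F$-germ is an $H$-germ, and Theorem \ref{criterion} applies.
\end{proof}

\section{Walks with non-zero drift}

Let $\omega_i$ be the random word representing $g_i$.

\begin{proof}[Proof of Theorem \ref{T2}(1)]
By symmetry we may assume that $\lambda_->0$ and $\lambda_+\ge0$. We show that $F'\le H_{2,n}$ with high probability. Fix $\varepsilon>0$. Since $\lambda_->0$, there is an integer $K$ such that a random word of any length has $a^-\le K$ with probability at least $1-\varepsilon$. Choose $D$ such that $d_-d_+\le D$ with probability at least $1-\varepsilon$ for large $n$. Fix a word $\sigma$ which copies $\psi_D$ from $(-\infty,-R-2K)$ to $(R,\infty)$.

Condition on $\omega_1$ and read $\omega_2$ from right to left, continuing it by independent letters. Call a suffix $v$ a \emph{record} if $\tau_+(v)\ge a^+(\omega_1)$ and $\tau_+(v)\ge\tau_+(v')$ for all shorter suffixes $v'$. There are infinitely many records, as $\lambda_+\ge0$. At the first record $v$, read $|\sigma|$ more letters and test whether $\sigma v$ is a suffix. If not, wait for the next record and repeat.

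Each test succeeds with a fixed positive probability. From one test to the next, the running maximum of $\tau_+$ grows by at most $R(|\sigma|+1)$. Hence there is a constant $K'$ such that, with probability at least $1-\varepsilon$, a test succeeds before this maximum reaches $a^+(\omega_1)+K'$. The letters not yet read at that moment are independent with law $\mu$. So, outside an event of probability $2\varepsilon$, the inequality $a^+(\omega_2)\ge a^+(\omega_1)+K'$ implies that
$$\omega_2=u\sigma v,\qquad v\text{ is a record},\qquad a^-(u)\le K.$$

In this case $v$ is a translation on $[R,\infty)$ by at least $a^+(\omega_1)$, and $u^{-1}$ is a translation on $(-\infty,-R-K]$ by at most $K$. Therefore $g_2$ copies $\psi_D$ from $J=(-\infty,-R-K)$ to $J'=(R+a^+(\omega_1),\infty)$. Suppose also that $a^-(\omega_1)\le K$, $\tau_\pm(g_1)\ne0$ and $d_-d_+\le D$. By \eqref{zones}, $g_1^{-1}$ is a non-zero translation on both $J$ and $J'$. Since $g_2$ takes a point of $J$ into $J'$, it fixes no point between them. Lemma \ref{pattern}, with $d=d_-d_+$, gives $F'\le H_{2,n}$.

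The same argument applies with $\omega_1,\omega_2$ exchanged. Moreover, we have $|a^+(\omega_1)-a^+(\omega_2)|\ge K'$ with high probability, because $(a^+-n\lambda_+)/\sqrt n$ converges to a continuous law. This follows from the central limit theorem if $\lambda_+>0$ and from Donsker's theorem if $\lambda_+=0$. As $\varepsilon$ is arbitrary, $F'\le H_{2,n}$ with high probability. The index is then finite by Lemma \ref{arith}(1).

It follows that $\Prob(H_{k,n}=F)$ differs by $o(1)$ from the probability that $v_1,\dots,v_k$ generate $\Z^2$. For $k\ge3$ and $n$ coprime to $q$, Lemma \ref{arith}(2),(3) shows that the latter tends to
\[\prod_{p\nmid q}(1-p^{-k})(1-p^{1-k})\prod_{p\mid q}(1-p^{1-k}).\qedhere\]
\end{proof}

The next lemma contains Theorem \ref{T2}(2) for non-zero drift.

\begin{lemma}\label{opposite}
Let $\lambda_-\lambda_+<0$ and $k\ge2$. With positive probability, $g_1,g_2$ have no common fixed point and the points $0,\frac12$ lie in different orbits of $H_{k,n}$.
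\end{lemma}

\begin{proof}
We may assume that $\lambda_->0>\lambda_+$, so both $a^\pm$ are bounded in probability. By \eqref{zones} there is an integer $K$ such that, with positive probability, $w_n^{-1}$ is a negative translation on $(-\infty,-K]$ and a positive translation on $[K,\infty)$.

Choose disjoint closed intervals $B_1,\dots,B_k\subset(0,\frac12)$ with dyadic endpoints. Choose $f_i\in F$ such that $f_i^{-1}$ is $x\mapsto x-K-1$ to the left of $B_i$ and $x\mapsto x+K$ to the right of $B_i$. The $f_i$ have the same image under $\tau$, so they are represented by words of equal length. Requiring $\omega_i$ to end with the word for $f_i$, we find that with positive probability each $g_i^{-1}$ is a non-zero integer translation on each side of $B_i$. Then $g_1,g_2$ have no common fixed point.

Define a partial map $\Phi$ of $\R/\Z$, with domain $\bigcup B_i$, by $\Phi(x)=xg_i^{-1}\bmod 1$ for $x\in B_i$. Modulo $1$, applying $g_i^{-1}$ to a point either does nothing or applies $\Phi$. As $0$ is not in the domain of $\Phi$, the set of real numbers taken to $0\bmod 1$ by some iterate $\Phi^j$, $j\ge0$, is $H_{k,n}$-invariant. It contains $0$ and does not contain $\frac12$.
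\end{proof}

\section{Proof of Theorem \ref{T1}}

We first exclude common fixed points. Then we insert $\psi_D$ into one of the walks.

\begin{lemma}\label{fixed}
With positive probability, $g_1,g_2$ have no common fixed point.
\end{lemma}

\begin{proof}
By the previous section we may assume that $\lambda=0$. Let $\varepsilon>0$ be small, and put $x=-\varepsilon\sqrt n$ and $X_t=xw_t$. We claim that $X_n\ge\varepsilon\sqrt n$ with positive probability. Let $N$ be the number of times $t<n$ with $X_t\in\Omega$, and write $y_+=\max(y,0)$.

Let $M_n=\sum_{t<n}\tau_\pm(s_{t+1})$, with the sign $+$ exactly when $X_t\ge0$. This is a martingale with bounded increments and conditional variances bounded below. Comparing its second and fourth moments gives $\E(M_n)_+=\frac12\E|M_n|\ge c_1\sqrt n$. Since $|X_n-x-M_n|\le2RN$,
$$\E(X_n)_+\ge(c_1-\varepsilon)\sqrt n-2R\,\E N.$$
On the other hand, $(X_t-R)_+$ is a submartingale, and its expected increment is bounded below by a positive constant when $X_t\in[R,R+\frac12]$. Some fixed word maps $\Omega$ into this interval. Hence
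$$\E(X_n)_+\ge c\,\E N-C.$$
If $\varepsilon\le c_1/2$, the two inequalities give $\E(X_n)_+\ge c_2\sqrt n$ for large $n$, with $c_2$ independent of $\varepsilon$. Also $(X_n)_+\le2R+a^+$, so $\E(X_n)_+^2\le Cn$. The claim follows from the Paley--Zygmund inequality, provided $\varepsilon\le c_2/2$.

Thus with positive probability $g_2$ has no fixed point in $[-\varepsilon\sqrt n,\varepsilon\sqrt n)$. Independently, by Donsker's theorem, with positive probability the word $\omega_1$ satisfies $|S_t^\pm|\le\varepsilon\sqrt n/2$ for all $t$ and $S_n^\pm\ne0$. In that case $g_1$ fixes no point $y$ with $|y|\ge\varepsilon\sqrt n$.
\end{proof}

Put $L(\omega)=R+\min(-\min_tS_t^+,\,a^+(\omega))$. By \eqref{zones}, either $w_n$ or $w_n^{-1}$ is a translation on $[L(\omega),\infty)$. Let $E$ be the event that $g_1,g_2$ have no common fixed point, $\tau_+(g_1)\ne0$ and $L(\omega_1)\le L(\omega_2)$. By Lemma \ref{fixed}, Lemma \ref{arith}(1) and symmetry, $\Prob(E)\ge c_0>0$ for large $n$.

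\begin{lemma}\label{shift}
There are constants $M$ and $c_1>0$ with the following property. For each large $n$ coprime to $q$ there is an integer $j\in[0,M)$ such that, with probability at least $c_1$, the event $E$ holds and $v_1,\ v_2+(0,qj),\ v_3$ generate $\Z^2$.
\end{lemma}

\begin{proof}
Let $M$ be the product of the primes $p\le P$. Condition on $\omega_1,\omega_2$ and choose $j$ uniformly at random. If $p\nmid q$, then $v_2+(0,qj)$ is non-zero modulo $p$ with probability at least $1-1/p$. If $p\mid q$, it lies on the line $\chi\equiv n$, which misses the origin. By Lemma \ref{arith}(3), in either case $v_3$ completes a non-zero such vector to a basis with probability tending to $1-1/p$, and different primes are asymptotically independent. Using Lemma \ref{arith}(2) for the primes $p>P$, we see that the average over $j$ of the required probability is at least
$$c_0\prod_{p\le P}(1-1/p)^2-C/P-o(1).$$
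By Mertens' theorem, this is bounded away from $0$ for a suitable fixed $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For part (1), take $j=0$ and intersect $E$ with the event $\det(v_1,v_2)\ne0$. For part (2), take the integer $j$ and the event given by Lemma \ref{shift}. By Lemma \ref{arith}(1), there is a constant $D$ such that the event still has positive probability after we add the condition $\gcd(\tau_+(g_1),\tau_+(g_2)+qj)\le D$.

Choose $f_j\in F$ which is the identity on $(-\infty,R]$, copies $\psi_D$ from $(R,\infty)$ to itself, and has $\tau_+(f_j)=qj$. Represent the elements $f_j$, $0\le j<M$, and the identity by words of a common length $\ell$ divisible by $q$. We may assume that the word $\sigma_j$ for $f_j$ has a prefix with $\tau_+<0$.

Write $\omega_2=uv$, where $u$ ends at the first time at which $S^+$ attains its minimum. Replace $\omega_2$ by $u\sigma_jv$, and append the word for the identity to the other words. In $u\sigma_jv$, the first minimum of $S^+$ occurs inside $\sigma_j$, at a position depending only on $\sigma_j$. So the operation is injective, and it multiplies probabilities by a factor bounded below. It remains to check that the new words, of length $n+\ell$, generate a subgroup containing $F'$.

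Let $J=(L(\omega_1),\infty)$. The element $u$ translates $(R-\min_tS_t^+,\infty)$ onto $(R,\infty)$, and $v$ translates $(R,\infty)$ onto $(R+a^+(\omega_2),\infty)$. Since $L(\omega_1)\le L(\omega_2)$, the element $uf_jv$ copies $\psi_D$ from $J$ to $J$ and agrees with $g_2$ outside $J$. One of $g_1^{\pm1}$ is a non-zero translation on $J$. Hence $g_1$ and $uf_jv$ have no common fixed point, and Lemma \ref{pattern} applies.
\end{proof}

\section{Walks with zero drift}

Assume that $\lambda=0$ and fix $k$. To complete the proof of Theorem \ref{T2}, we show that with positive probability $0$ and $\frac12$ lie in different orbits of $H_{k,n}$.

\subsection{The forest of a word}

A \emph{cell} is an interval $i+[.u,\,.u+2^{-|u|})$, where $i\in\Z$ and $u$ is a finite binary word. We call $u$ its \emph{address} and $|u|$ its \emph{depth}. An element \emph{carries} a cell if it maps it affinely onto a cell. The \emph{expansion} of a number is the binary expansion of its fractional part which does not end in $1^\infty$. The \emph{height} $h(x)$ of a dyadic number is the least $j\ge0$ with $2^jx\in\Z$.

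Let $Z=[0,1)$. Choose $\alpha\in F'$ with $x\alpha=x/2$ on $Z$. Let $\gamma_0,\gamma_1\in F'$ be supported in $Z$ and act on addresses by
\begin{align*}
\gamma_0&\colon\quad 00\to0,& 01&\to100,& 10&\to101,& 11&\to11,\\
\gamma_1&\colon\quad 00\to00,& 01&\to010,& 10&\to011,& 11&\to1.
\end{align*}
These two elements carry the same cells, namely the cells outside $Z$ and the cells of depth at least $2$ inside $Z$.

Choose a multiple $\ell$ of $q$ such that $\supp\mu^{*\ell}$ contains $1,\alpha^{\pm1},\gamma_0^{\pm1},\gamma_1^{\pm1}$. From now on, a \emph{step} $s_t$ is a product of $\ell$ consecutive letters, $n$ is the number of steps, and $R,\Omega$ are chosen for $\mu^{*\ell}$. Every element of $F'$ is a product of steps. Fix $b$ such that each step and its inverse carry all cells of depth at least $b$, and change depths and heights by at most $b$.

A cell \emph{survives} a word if it is carried by every $w_t$. Let $g=w_n$, and let $U$ be the set of points $x$ with $xw_t\in\Omega$ for some $0\le t\le n$. Then $U$ is an interval made of cells of depth $0$, and $g$ is an integer translation on each side of it. The maximal surviving cells $I\subset U$ partition $U$. We call $(I,Ig)$ a \emph{pair}, with \emph{top cell} $I$ and \emph{bottom cell} $Ig$. Its \emph{rank} is the larger of the two depths. The word $s_n^{-1}\cdots s_1^{-1}$ has the same pairs, with top and bottom exchanged.

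The top cells are the leaves of a forest of binary trees, with one tree for each cell of depth $0$ in $U$. The same holds for the bottom cells and $Ug$. The \emph{forest} of $k$ words is the disjoint union of all their top and bottom trees, each leaf having the rank of its pair. A vertex is \emph{above} a leaf if it is that leaf or one of its ancestors. A forest whose leaves have ranks is \emph{$A$-generic at $r$} if the following conditions hold.
\begin{enumerate}
\item[(G1)] At most $r^A$ leaves have rank at most $r$.
\item[(G2)] No two distinct vertices above leaves of rank at most $r$ have addresses ending in the same word of length $\lceil A\log r\rceil$.
\end{enumerate}

\begin{lemma}\label{generic}
There is $A$ such that, for all large $r_1$ and all $n$, the forest of $k$ independent random words is $A$-generic at every integer $r\ge r_1$ with probability at least $\frac12$.
\end{lemma}

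The proof needs two lemmas on the trajectory $X_t=xw_t$ of a dyadic point $x\in\Omega$ under an infinite random word. Both apply to the inverse steps as well. Since $\lambda=0$, the trajectory returns to $\Omega$ infinitely often. Let $Y_0=x,Y_1,\dots$ be its successive positions in $\Omega$. Let $\mathcal Y$ be the $\sigma$-algebra generated by these positions and the steps taken from them.

\begin{lemma}\label{point}
The following estimates hold uniformly in $x$.
\begin{enumerate}
\item There is $\rho<1$ with $\Prob(Y_j=y)\le C\rho^j$ for all $j$ and $y$.
\item The probability that $h(X_t)\le h(x)-D$ for some $t$ is at most $Ce^{-cD}$.
\item For $E\in\mathcal Y$ and $r\ge1$,
$$\Prob(E\text{ and }h(X_t)\le r)\le C(t+1)^{-1/2}\big(r^3\Prob(E)+2^{-r}\big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The transition matrix $Q$ of $(Y_j)$ is doubly stochastic, as one sees by reversing paths. Choose $\phi_0,\phi_1\in F'$ mapping $\Omega$ into disjoint subintervals of $\Omega$. Let $f$ be a real square-summable function on the dyadic points of $\Omega$. One of the functions $y\mapsto f(y\phi_i)$ has norm at most $\|f\|/\sqrt2$, and for this $i$ we have $\sum_y(f(y)-f(y\phi_i))^2\ge c\|f\|^2$. Writing $\phi_i$ as a product of steps joins $y$ to $y\phi_i$ by a $Q$-path of bounded length, with transition probabilities bounded below. Each transition is used for boundedly many $y$. By the Cauchy--Schwarz inequality,
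$$\|f\|^2-\langle Qf,f\rangle=\tfrac12\sum_{y,y'}Q(y,y')(f(y)-f(y'))^2\ge c\|f\|^2.$$
As $Q$ has non-negative entries, its numerical radius is less than $1$. So is its spectral radius, which proves (1).

(2) Consider the first $j$ with $h(Y_j)\le h(x)-D$. Then $j\ge D/b$. A step replaces at most the first $b$ digits of a point. So the last $h(x)-D-b$ digits of $x$ are still intact (if this number is positive), and $Y_j$ lies in a set of bounded size determined by $x$ and $D$. Apply (1) and sum over $j$.

(3) We may assume that $t\ge1$. Given $\mathcal Y$, the time between two successive visits to $\Omega$ has one of finitely many laws, determined by the integer parts of the points of exit and return. Each has tail $O(T^{-1/2})$, by the classical estimate for the hitting time of a half-line by a centered walk with bounded steps. If there are exactly $j$ visits before time $t$, then $h(X_t)=h(Y_j)$ and one of the first $j$ return times is at least $t/j$. There are $O(2^r)$ points of height at most $r$ in $\Omega$. So the probability in question is at most
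$$Ct^{-1/2}\sum_j j^{3/2}\min\big(\Prob(E),\,C2^r\rho^j\big).$$
Splitting the sum at a large multiple of $r$ gives (3).
\end{proof}

Let $Z_{01}\subset Z$ be the cell with address $01$.

\begin{lemma}\label{rich}
Let $h(x)\le b+1$, and let $a\ge0$ and $m\ge1$ be integers. The following event belongs to $\mathcal Y$ and has probability at least $1-Ce^{-cm}$. Before the height reaches $a+m$, there are at least $cm$ times $t$ such that $X_{t-1}\in Z_{01}$, $a+2\le h(X_{t-1})<a+m$, $s_t=\gamma_0$, and $Z$ survives $s_{t+1}s_{t+2}\cdots$.
\end{lemma}

\begin{proof}
The image of $Z$ contains the moving point, and is merely translated while that point is outside $\Omega$. So the event belongs to $\mathcal Y$.

Let $\sigma$ consist of steps mapping $[-2R,2R)$ into $Z_{01}$, followed by $\gamma_0$, followed by $D$ copies of $\alpha$. The steps after $\gamma_0$ carry $Z$ to a cell of depth $D$. While this cell survives, its depth differs by a constant from the height of any given dyadic point in its interior. It survives as long as its depth is at least $b$. By Lemma \ref{point}(2), we can fix $D$ so that it survives forever with probability at least $\frac12$.

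Let $L$ be a constant much larger than $b|\sigma|$. We may assume that $m$ is large, and we put $J=\lfloor m/L\rfloor-2$. For $1\le j\le J+1$ let $T_j$ be the first time at which the height is at least $a+jL$. For $j\le J$, put $\xi_j=1$ if $T_j$ is followed by $\sigma$ and the corresponding cell survives until $T_{j+1}$, and put $\xi_j=0$ otherwise. Given the past at $T_j$, we have $\xi_j=1$ with probability at least some $p>0$ independent of $L$. If $\xi_j=1$, we obtain a time of the required kind unless the height falls below $a+(j+\frac12)L$ after $T_{j+1}$.

Let $\eta_j$ count the indices $i<j$ such that the height falls below $a+(i+\frac12)L$ between $T_j$ and $T_{j+1}$ (or at any time after $T_j$, if $j=J+1$). The number of required times is at least $\sum\xi_j-\sum\eta_j$. By Lemma \ref{point}(2), the conditional expectation of $e^{\eta_j}$ at $T_j$ tends uniformly to $1$ as $L\to\infty$. For large $L$, that of $e^{\eta_j-\xi_j}$ is therefore at most $1-p/2$. Thus $\E\exp(\sum\eta_j-\sum\xi_j)\le C(1-p/2)^J$, and Markov's inequality completes the proof.
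\end{proof}

\begin{proof}[Proof of Lemma \ref{generic}]
Let $(I,Ig)$ be a pair. At some time $t$, the cell $Iw_t$ lies in $\Omega$ and has depth at most $b$. Indeed, if $I$ has depth $0$, take its first visit to $\Omega$. Otherwise, take the time just before the parent of $I$ ceases to be carried. The midpoint $x$ of $Iw_t$ ranges over a fixed finite set, and $(t,x)$ determines the pair. If the rank is at most $r$, then both $xw_t^{-1}$ and $xs_{t+1}\cdots s_n$ have height at most $r+1$. These two events are independent. By Lemma \ref{point}(3), the total number $N(r)$ of pairs of rank at most $r$ in the $k$ words satisfies
\begin{equation}\label{count}
\E N(r)\le Cr^6\sum_{t=0}^n(t+1)^{-1/2}(n-t+1)^{-1/2}\le Cr^6.
\end{equation}
So $N(r)\le r^8$ except with probability $Cr^{-2}$. This gives (G1).

Call $t$ a \emph{switch} of a word if $s_t\in\{\gamma_0,\gamma_1\}$ and $Z$ survives $s_{t+1}\cdots s_n$. A pair \emph{passes} the switch if $Iw_{t-1}\subset Z$, and it passes \emph{centrally} if $Iw_{t-1}\subset Z_{01}$. A central passage writes three consecutive letters of the bottom address, either $100$ or $010$. Put $m=\lceil A\log r\rceil$. Call a segment of $m$ letters in a bottom address \emph{poor} if it contains fewer than $cm$ such triples, where $c$ is as in Lemma \ref{rich}.

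A central passage of the midpoint at height $h$ writes the digits numbered $h-1,h,h+1$ from the end. So we can repeat the computation \eqref{count}, taking for $E$ the failure of the event in Lemma \ref{rich} and summing over $a\le r$. The probability that some pair of rank at most $r$ has a poor segment is then at most $Cr^4(r^3e^{-cm}+2^{-r})$. For large $A$ this is $O(r^{-2})$.

Now exchange $\gamma_0$ and $\gamma_1$ at a switch. A cell carried by this step is either fixed by both elements, or mapped by both into $Z$, after which it survives. So the exchange does not affect which cells survive from any given time. In particular, it preserves the set of switches and the top cells. Condition on the switches and on all other steps. The values at the switches are then independent, and each value has probability at most some fixed $\kappa<1$.

After a passage, the pair stays inside the image of $Z$, which lies in a single quarter of $Z$ at any later passage. Hence the switches passed by a pair, and the quarters through which it passes, do not depend on the values. Its bottom address has the form $y_0z_1y_1\cdots z_jy_j$, where the words $y_i$ are fixed and $z_i$ is the image of the relevant quarter under the $i$th last switch passed. In particular, changing values changes ranks by a factor of at most $2$.

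We bound the probability that (G2) fails at $r$ for two vertices, one of them in a bottom tree, while $N(2r)\le(2r)^8$ and no pair of rank at most $r$ has a poor segment. If this is possible at all under our conditioning, then at most $(2r)^8$ pairs have rank at most $r$ for some choice of values. So there are $O(r^{18})$ choices of a first leaf, which is a bottom leaf, of a second leaf, and of the depths $i,i'\le r$ of the two vertices above them. If both leaves are bottom leaves, we order them so that $i\ge i'$.

Fix such a choice. Condition on the values at all switches except those which the first leaf passes centrally and which the second leaf, if it is a bottom leaf, passes centrally or not at all. This fixes the positions of all triples in the two addresses. Two pairs can pass a switch through different quarters only at their earliest common switch. So at least $cm-1$ of the remaining switches write a triple in the segment of the first address ending at position $i$. Condition on all the others. We claim that at most one choice of the values still free makes the two segments equal with distinct end vertices.

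This is clear if the second address does not depend on these values. Otherwise, note that a common switch writes at the same positions in both addresses, and that the two leaves then lie in the same tree and agree before these positions. If $i=i'$, equality of the segments would make the two vertices equal. If $i>i'$, the first letter of each triple must equal a letter at an earlier position of the second address, so the values are determined one after another. This proves the claim.

The probability is therefore $O(r^{18}\kappa^{cm})$, which is $O(r^{-2})$ for large $A$. Two vertices in top trees are treated by passing to the inverse words. Summing over $r\ge r_1$ proves the lemma.
\end{proof}

\subsection{A small cancellation lemma}

A \emph{system} is a finite forest of rooted binary trees, not necessarily full, whose leaves are partitioned into \emph{classes}. Each class has an integer rank, shared by its leaves. Each tree may have one \emph{marked} vertex, which has exactly one child. An \emph{extended address} of a leaf is obtained from its address by inserting at the marked vertex, if that vertex is above the leaf, any number of copies of the letter which does not lead to its child. These letters are \emph{blank} and the others are \emph{solid}. We require that in a class of rank $r$ all addresses have length at most $r$, and that all have length at least $r/3$, except possibly for one leaf which is not below a marked vertex.

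A \emph{move} on infinite binary words replaces a prefix which is an extended address of a leaf by an extended address of a leaf in the same class.

\begin{lemma}\label{cancel}
For every $A\ge1$ there is $r_0$ with the following property. If all ranks of a system are at least $r_0$ and its forest is $A$-generic at every $r\ge r_0$, then no sequence of moves takes $0^\infty$ to $10^\infty$.
\end{lemma}

\begin{proof}
Suppose that there is such a sequence, and take a shortest one. Let it have $N\ge1$ moves, let $r(i)$ be the rank used in move $i$, and put $m(i)=\lceil A\log r(i)\rceil$. The words removed and inserted by a move each consist of at most two solid segments and one blank segment. Regard $0^\infty$ as inserted at time $0$ and $10^\infty$ as removed at time $N+1$, both cut into constant blank segments. Every letter now has two \emph{ends}, its insertion and its removal, and each end is solid or blank. Move $i$ has at least $r(i)/3$ solid ends.

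A solid end labels an edge of the forest, and we say that it \emph{sits} at the lower vertex of that edge. The two ends of a letter never sit at the same vertex. Indeed, suppose that they do, at moves $i<j$. The infinite word following the letter is unchanged between these moves. Reading it from that vertex determines a leaf and a remaining tail. So move $i$ inserts, and move $j$ removes, an extended address of the same leaf in front of the same tail. Moves $i,\dots,j$ can then be replaced by one move, contrary to minimality.

A \emph{fragment} is a non-empty set consisting of all letters inserted in one given segment and removed in one given segment. Its letters are consecutive. Its \emph{cost} is $\lceil\log\min(r(i),r(j))\rceil$ if both of its ends are solid, at moves $i$ and $j$, and is $1$ otherwise. Join $i$ to $j$ if some letter is inserted at time $i$ and removed at time $j$. Since moves replace prefixes, no two edges $ij$, $i'j'$ satisfy $i<i'<j<j'$. So this graph is outerplanar, and its edges can be oriented with all out-degrees at most $2$. Each edge accounts for at most nine fragments. Hence
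\begin{equation}\label{cost}
\text{the total cost of all fragments is at most }C\sum_i\log r(i).
\end{equation}

Call a solid end at move $i$ \emph{charged} if the other end of the letter is blank or belongs to a move of rank at most $r(i)$. At least half of all solid ends are charged. To count those at move $i$, cut its solid segments into \emph{blocks} of length $m(i)$, leaving at most $4m(i)$ letters over. By (G2), any given word occurs as at most two of these blocks. For a small $\delta>0$, call a block \emph{cheap} if the fragments meeting it have total cost at most $\delta m(i)$.

Choose $\delta$ so that $\delta m(i)<\log r(i)$. Then a fragment of cost $j$ meeting a cheap block is either constant or a subword of the address of a leaf of rank at most $2^j$. By (G1), its part in the block is determined by its length and at most $2^{(A+2)j}$ further choices. There are at most $2^{\delta m(i)}$ possible sequences of costs, and at most $2^{H(\delta)m(i)}$ possible sets of cut points, where $H$ is the binary entropy. So the number of words which can occur as cheap blocks is at most
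$$2^{(H(\delta)+(A+3)\delta)m(i)}\le\sqrt{r(i)},$$
if $\delta$ is small enough in terms of $A$. Thus move $i$ has at most $2\sqrt{r(i)}$ cheap blocks.

Now consider a block which is not cheap and contains a charged end. It does not lie in a single fragment. Otherwise that fragment would either have cost $1$, or be solid at a move of rank at most $r(i)$. In the first case the block would be cheap. In the second, (G2) would force the two ends of its last letter to sit at the same vertex. So each fragment meets at most two such blocks at each of its two ends. By \eqref{cost}, these blocks contain at most $C\delta^{-1}\sum_i\log r(i)$ ends in total. We conclude that
$$\frac16\sum_ir(i)\le\sum_i\Big(\big(4+2\sqrt{r(i)}\big)m(i)+C\delta^{-1}\log r(i)\Big).$$
This is impossible if $r_0$ is large.
\end{proof}

\subsection{Removing the pairs of small rank}

Let $A$ be given by Lemma \ref{generic} and let $r_1$ be a large constant. Fix $k$ words whose forest is $A$-generic at every $r\ge r_1$. Below, \emph{bounded} means bounded in terms of $\mu$, $k$ and $r_1$. We change each of the $k$ elements $g$ to an element $g'$ so that Lemma \ref{cancel} applies.

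By (G2), the addresses in a pair of rank $r\ge r_1$ have no constant segment longer than $\lceil A\log r\rceil$. Call a pair \emph{low} if its rank is at most $r_1$, and call a cell \emph{long} if its depth exceeds $r_1$. The first and last pairs of $U$ have constant addresses, so they are low. Similarly, for $r\ge r_1$:
\begin{itemize}
\item[$(*)$] if a dyadic point $x$ lies in the closure of the top cell of a pair and $h(x),h(xg)\le r$, then the pair has rank at most $2r$.
\end{itemize}
Indeed, either $x$ is an interior point and both depths are less than $r$, or $x$ is an endpoint and both addresses are constant after position $r$.

A \emph{window} is a maximal run of consecutive pairs of rank at most $2r_1$ which contains a low pair. Call its top cells \emph{columns} and its bottom cells \emph{rows}, and call both \emph{lines}. By $(*)$, the first pair of a window is not low unless it is the first pair of $U$, and likewise for the last pair. The following construction uses some \emph{new words} of length $r_1+1$, a separate one each time, which will be chosen later. It also depends on two arbitrary integers $e_-,e_+\in[0,q)$.

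\emph{Step 1: the ends of $U$.} Let $I$ be the cell of depth $0$ immediately to the left of $U$, and let $J=Ig-e_-$. Take a new word $\beta$, and use subscripts to denote subcells of $I$ and $J$ by their addresses. To the left of $I_\beta$, let $g'$ be the translation taking $I$ to $J$. Let $g'$ map $I_\beta$ affinely onto $J_{\beta0}$. The maximal subcells of $I$ to the right of $I_\beta$, and those of $J$ to the right of $J_\beta$, are called \emph{side cells}. Add to the first window the side cells of $I$ as columns. Add as rows the cell $J_{\beta1}$, the side cells of $J$, and the $e_-$ cells of depth $0$ between $J$ and $Ug$. The first row is now the long cell $J_{\beta1}$. Perform the mirror image of this construction at the right end of $U$, using $e_+$.

\emph{Step 2: long lines.} In each window, select a long line which is the first row or the first column, and a long line which is the last row or the last column. At an end of $U$, select the row from Step 1. If two rows were selected, take the top cell of a low pair in the window, with address $u$, and a new word $\beta$. Subdivide this column minimally so that the cell with address $u\beta$ becomes a column, and select that column too. If two columns were selected, do the same with the bottom cell of a low pair.

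\emph{Step 3: matching.} View the columns and rows of a window as those of a rectangular grid. The two or three selected lines contain a monotone lattice path from the first corner to the last. Divide each line into as many cells as the path has positions in it, keeping the depths as equal as possible. Only the selected lines are divided. Each position of the path now corresponds to a subcell of its column and a subcell of its row, in increasing order. Let $g'$ map the first affinely onto the second.

Elsewhere put $g'=g$. Then $g'\in F$. By (G1), Step 3 increases depths by at most $(A+2)\log r_1$. So every new pair has rank at most $3r_1$, and it contains a long cell.

\begin{lemma}\label{repair}
If $r_1$ is large enough, the new words can be chosen so that $0$ and $\frac12$ lie in different orbits of $\langle g_1',\dots,g_k'\rangle$.
\end{lemma}

\begin{proof}
We form a system from the subdivided top and bottom trees, with a trivial tree for each added row of depth $0$. The two cells $I,J$ of Step 1 share a single tree. Its leaves are the addresses of the side cells and of the cells into which $J_{\beta1}$ was divided, and its vertex $\beta$ is marked. The right end is treated in the same way.

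The classes are the pairs from Step 3 and the old pairs outside the windows, except that the two pairs containing side cells of $I$ and $J$ with the same address merge into one class. Such a class has three leaves, two of which lie in selected lines and so are long. Give rank $3r_1$ to all classes coming from windows. The other classes keep their ranks, which exceed $r_1$. This defines a system.

For every dyadic $x$, the expansion of $xg_i'$ either equals that of $x$ or is obtained from it by a move. This needs checking only on the cells $I_\beta$ of Step 1. At the left end, the expansion $\beta0^\infty$ is preserved, and $\beta0^j1y\mapsto\beta0^{j+1}1y$ replaces one extended address of a leaf by another. At the right end the letters $0$ and $1$ exchange roles, and the expansion $\beta1^\infty$ does not occur. By Lemma \ref{cancel}, it suffices to make the new forest $A'$-generic at every $r\ge r_1$, with $A'$ depending only on $A$.

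There are at most $3(2r_1)^A$ new words. Choose them uniformly and independently, and put $m'=\lceil(3A+10)\log r\rceil$. The probability that a segment of length $m'$ in a new word occurs at another place in the new words, or in the address of an old leaf of rank at most $r$, is $O(r^{2A+2}2^{-m'})$. The sum over $r\ge r_1$ is less than $1$. Fix a choice for which there is no such occurrence for any $r\ge r_1$.

Each address in the new forest consists of an old address, a prefix of a new word, and at most $m'$ further letters, where any part may be empty. Suppose that two distinct vertices above leaves of rank at most $r$ have addresses ending in the same $4m'$ letters. Within these letters we find aligned segments of length $m'$, each of which lies entirely in an old address or entirely in a new word. Their end vertices are distinct, since they are followed by the same letters. The old addresses involved belong to vertices above old leaves of rank at most $r$. This contradicts either (G2) for the old forest or the choice of the new words. Finally, the construction adds $O(r_1^{A+1})$ leaves. So we may take $A'=12A+44$.
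\end{proof}

\subsection{End of the proof of Theorem \ref{T2}}

It remains to produce the elements $g_i'$ from the original words at bounded cost. For a window, let $W$ be the union of its columns, together with the whole adjacent half-line if the window is at an end of $U$. Then $g'=\big(\prod_W\gamma_W\big)g$, where $\gamma_W\in F$ is supported in $W$. The number of windows is bounded. Up to integer translation, there are boundedly many possibilities for $(W,\gamma_W)$.

Let $t$ be the first time at which $Ww_t$ meets $\Omega$. Then $w_t$ is an integer translation on $W$, and it takes the interval $W\cap U$, of bounded length, to an interval meeting $\Omega$. So $w_t^{-1}\gamma_Ww_t$ belongs to a fixed finite subset of $F$. Insert at time $t$ a fixed word in $\supp\mu$ representing this element. Doing this for all windows, in a fixed order in case of ties, gives a word for $g'$ and adds boundedly many letters.

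Since $\tau(g')=\tau(g)+(-e_-,e_+)$, we can prescribe the new length modulo $q$. After appending a word for the identity, we can therefore reach any prescribed length $n'$ with $\ell_1\le n'-\ell n<\ell_1+\ell$, where $\ell_1$ is a large constant. The probability of the resulting $k$-tuple of words is at least a constant times that of the original tuple.

Finally, this operation is boundedly many-to-one. Each finite endpoint $x$ of an interval $W$ lies between the first and last breakpoints of $g'$ and satisfies $h(x),h(xg')\le2r_1$. The number of points with these properties is bounded: this is clear inside the windows, and follows from $(*)$ and (G1) outside them. So $g'$ determines the list of all $(W,\gamma_W)$ up to boundedly many choices. Given this list, the original word is recovered by reading the new word from the left and deleting each inserted word when its time is reached.

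By Lemma \ref{generic}, the original tuples have total probability at least $\frac12$. By Lemma \ref{repair}, for all large $n'$ the probability that $0$ and $\frac12$ lie in different orbits of $H_{k,n'}$ is thus bounded below by a positive constant. Together with Lemma \ref{opposite}, this proves Theorem \ref{T2}(2). \qed

\medskip
Our arguments do not show that the probabilities converge in the cases of Theorem \ref{T2}(2), and they use the finite support of $\mu$ throughout. We close with the two resulting questions.

\begin{problem}
For a simple random walk, does the probability that $H_{k,n}$ has finite index converge? Do Theorems \ref{T1} and \ref{T2} hold for measures with finite second moment?
\end{problem}

\end{document}
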